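\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\japx}{\langle x\rangle}
\newcommand{\VO}{V_{\mathcal O}}
\newcommand{\VP}{V_{\mathcal P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the finite-size error bound for molecular response functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear response of an electron bound by a localized potential is usually computed in a box of size $L$, at a frequency shifted by $i\eta$. Dupuy and Levitt proved that the truncated response function converges as a tempered distribution, and that the error due to the box is $O(\eta^{-2}e^{-\alpha\eta L})$. We give a short variational proof of this theorem, in which one bounded exponential weight also provides the cutoff function. The proof improves the prefactor to $\eta^{-1}$. We also reprove, by multiplier identities, their $O(\eta)$ bound on the error due to the shift.
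\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When an electron in the ground state of $H=-\Delta+V$ is driven by a weak field of frequency $\omega$, its first-order response is described by a quantity $\widehat K(\omega)$, such as the dynamical polarizability. Above the ionization threshold, $\widehat K$ is a regular function. Computations, however, take place in a box $(-L,L)^d$, where the spectrum is discrete and the approximation $\widehat K_L$ has poles on the real axis. It is therefore evaluated at $\omega+i\eta$ with $\eta>0$, and the error has two parts:
\[
\widehat K_L(\omega+i\eta)-\widehat K(\omega)
=\underbrace{\widehat K_L(\omega+i\eta)-\widehat K(\omega+i\eta)}_{\text{truncation}}
+\underbrace{\widehat K(\omega+i\eta)-\widehat K(\omega)}_{\text{smoothing}}.
\]
The main theorem of Dupuy and Levitt \cite[Theorem 3.3]{DL} bounds the first part by $C\eta^{-2}e^{-\alpha\eta L}$, and states that $K_L\to K$ as tempered distributions. A companion result \cite[Theorem 3.2]{DL} bounds the second part by $C\eta$.

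The proof of the main theorem in \cite{DL} starts from Combes--Thomas estimates in weighted $H^2$ spaces, both in $\R^d$ and in the box, and reconciles the two operator domains with a smooth cutoff. The ground states are compared by a contour integral, and then once more in a weighted norm. Convergence of distributions is a separate argument, based on moment bounds for the two propagators.

Here we regard the problem in the box as a Galerkin approximation, and work with the single function
\[
\rho(x)=\min\big(1,e^{a(|x|_\infty-L)}\big).
\]
It is an exponential weight, and at the same time $1-\rho$ is a cutoff that enforces the Dirichlet condition. The resolvents are then compared by using one coercivity inequality twice, and the ground states by using the spectral gap twice. Convergence of distributions follows from the error bound by density. The whole proof is in Section~\ref{sec:trunc}, and uses only basic facts about $H^1$ and self-adjoint operators. Section~\ref{sec:LAP}, which is not needed for the main theorem, gives a direct proof of the companion result.

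The problem, the statements and the plan of comparing ground states and resolvents on localized data come from \cite{DL}. Later work has considered Gaussian basis sets \cite{DuL} and time-dependent density functional theory \cite{DLL}, but we know of no other proof of the main theorem. Our tools are classical. Exponential weights go back to Combes and Thomas \cite{CT} and Agmon \cite{Ag82}; see \cite{KRRS} for a version with Lipschitz weights in quadratic forms and its consequences for the truncation of eigenvalue problems. The Galerkin step is C\'ea's argument \cite{Cea}, and the idea of deducing exponential decay from a gap is that of Gromov and Milman \cite{GM}. Section~\ref{sec:LAP} combines Morawetz multipliers \cite{Mor,Lav,PV} with the compactness method of Eidus \cite{Ei}, as is done for instance in \cite{Zu}. It then uses dilations to differentiate the resolvent, in the spirit of \cite{JMP}. What we add is the double use of $\rho$ and the shortcuts it allows.

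\section{Notations and assumptions}

The dimension $d\ge1$ is arbitrary. The norm and inner product of $L^2(\R^d)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, the latter antilinear in its first argument. We set $\japx=(1+|x|^2)^{1/2}$, $|x|_\infty=\max_j|x_j|$ and $\Omega_L=(-L,L)^d$. Functions on $\Omega_L$ are extended by zero, so that $H^1_0(\Omega_L)\subset H^1(\R^d)$. The symbol $\lesssim$ denotes an inequality up to a multiplicative constant.

\begin{assumption}[Potential]\label{as:V}
The potential $V$ is real and measurable, and $\japx^{2+\varepsilon}V$ is bounded for some $\varepsilon\in(0,1]$.
\end{assumption}

The operator $H=-\Delta+V$ is then self-adjoint on $H^2(\R^d)$, with essential spectrum $[0,\infty)$. We write $R(z)=(H-z)^{-1}$ and, for $u,v\in H^1(\R^d)$,
\[
q_z(v,u)=\int\nabla\bar v\cdot\nabla u+(V-z)\bar vu,\qquad q_z(u)=q_z(u,u).
\]

\begin{assumption}[Ground state]
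The bottom $E_0$ of the spectrum of $H$ is a simple negative eigenvalue, with real normalized eigenfunction $\psi_0$.
\end{assumption}

Since $E_0$ is isolated, there is $\gamma>0$ such that
\begin{equation}\label{eq:gap}
q_{E_0}(w)\ge\gamma\big(\|w\|^2-|\langle\psi_0,w\rangle|^2\big)\qquad\text{for all }w\in H^1(\R^d).
\end{equation}

\begin{assumption}[Observable and perturbation]
The functions $\VO$ and $\VP$ are real, measurable and bounded in absolute value by a polynomial.
\end{assumption}

These assumptions follow from those of \cite{DL}, where the three potentials are also smooth.

\section{Main results}

\subsection{The response function}
Let $f=\VP\psi_0$ and $g=\VO\psi_0$; both are in $L^2$ by Lemma~\ref{lem:ground}. We take Kubo's formula as the definition of the response function:
\begin{equation}\label{eq:K}
K(\tau)=\mathbf 1_{\tau\ge0}\;2\Re\Big(-i\big\langle g,e^{-i(H-E_0)\tau}f\big\rangle\Big).
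\end{equation}
Its derivation from the time-dependent Schr\"odinger equation \cite[Theorem 3.1]{DL} plays no role below. Note that $|K|\le2\|f\|\|g\|$. Since $f$, $g$ and $H$ are real, the spectral theorem gives, for $\Im\zeta>0$,
\begin{equation}\label{eq:Khat}
\widehat K(\zeta)=\int_0^\infty e^{i\zeta\tau}K(\tau)\,d\tau
=-\langle g,R(E_0+\zeta)f\rangle-\langle g,R(E_0-\zeta)f\rangle.
\end{equation}
On the real axis, $\widehat K$ is the limit of $\widehat K(\cdot+i\eta)$ as $\eta\to0^+$, in the sense of tempered distributions.

\subsection{The limiting absorption principle}
The smoothing error is controlled by the following result, which is \cite[Theorem 3.2]{DL}. We prove it in Section~\ref{sec:LAP}.

\begin{theorem}\label{thm:LAP}
On the set $\{|\omega|>-E_0\}$, the distribution $\widehat K$ is a function of class $C^1$. For each $\omega$ in this set there is $C>0$ such that
\[
|\widehat K(\omega+i\eta)-\widehat K(\omega)|\le C\eta\qquad\text{for }0<\eta<1.
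\]
\end{theorem}

\subsection{Discretization}
Let $H_L$ be the Dirichlet realization of $-\Delta+V$ on $\Omega_L$, with form domain $H^1_0(\Omega_L)$. Let $E_{0,L}$ be its lowest eigenvalue, and $\psi_{0,L}$ a corresponding real normalized eigenfunction with $\langle\psi_0,\psi_{0,L}\rangle\ge0$. We define $K_L$ by \eqref{eq:K}, with $H_L$, $E_{0,L}$, $f_L=\VP\psi_{0,L}$ and $g_L=\VO\psi_{0,L}$ in place of $H$, $E_0$, $f$ and $g$. Then \eqref{eq:Khat} holds for $\widehat K_L$ with the same substitutions.\footnote{In \cite{DL}, $H_L$ is extended by zero outside the box. This gives the same $K_L$ as soon as $E_{0,L}<0$, hence for all large $L$. For bounded $L$ we use only the uniform boundedness of $K_L$.} The main theorem is as follows.

\begin{theorem}\label{thm:main}
There are $c,C>0$ such that, for all $\omega\in\R$, $0<\eta<1$ and $L>0$,
\begin{equation}\label{eq:main}
|\widehat K_L(\omega+i\eta)-\widehat K(\omega+i\eta)|\le C\,\frac{e^{-\alpha\eta L}}{\eta},
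\qquad\alpha=\frac{c}{\sqrt{1+|\omega|}}.
\end{equation}
Moreover, $\int K_L\varphi\to\int K\varphi$ as $L\to\infty$ for every $\varphi\in L^1(\R)$. In particular, $K_L\to K$ as tempered distributions.
\end{theorem}

Since $\eta<1$, this contains \cite[Theorem 3.3]{DL}. The proof is in Section~\ref{sec:trunc}. Above the threshold, the two theorems give a total error $O(L^{-1}\log L)$ for the choice $\eta=2\log L/(\alpha L)$.

\subsection{Remarks}

\subsubsection{Hypotheses of the main theorem}
The proof of Theorem~\ref{thm:main} uses only the boundedness of $V$, the gap \eqref{eq:gap} and the polynomial bounds on $\VO$ and $\VP$. The decay of $V$ enters only through the existence of the gap.

\subsubsection{Decay of the potential}
In the arXiv version of \cite{DL}, Theorem~\ref{thm:LAP} is deduced from a case of Proposition 6.2 there whose stated hypothesis is that $\japx^{3+\varepsilon}V$ is bounded. Our proof works with the exponent $2+\varepsilon$ announced in the theorem. We do not consider the higher regularity that \cite{DL} obtains under faster decay.

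\section{Truncation in space}\label{sec:trunc}

For $a,L>0$, let $\rho=\rho_{a,L}=\min(1,e^{a(|x|_\infty-L)})$. This bounded Lipschitz function satisfies
\begin{equation}\label{eq:rho}
|\nabla\rho|\le a\rho,\qquad
\rho\le e^{-aL}e^{a|x|_\infty},\qquad
(1-\rho)u\in H^1_0(\Omega_L)\quad\text{for all }u\in H^1(\R^d).
\end{equation}
For the last property, note that $(1-\rho-s)_+u$ has compact support in $\Omega_L$ and tends to $(1-\rho)u$ in $H^1$ as $s\to0^+$. The product rule gives, for $u,v\in H^1(\R^d)$,
\begin{equation}\label{eq:comm}
q_z(v,\rho u)=q_z(\rho v,u)+\int\nabla\rho\cdot(u\nabla\bar v-\bar v\nabla u).
\end{equation}

We first compare the resolvents. For $h\in L^2(\R^d)$, write $R_L(z)h=(H_L-z)^{-1}(h|_{\Omega_L})$.

\begin{lemma}\label{lem:res}
Let $\eta=|\Im z|\in(0,1]$, $k=(1+|z|+\|V\|_\infty)^{1/2}$ and $0<a\le\eta/(6k)$. Then, for all $L>0$ and $h\in L^2(\R^d)$,
\[
\|R_L(z)h-R(z)h\|\le\frac4\eta\,\|\rho h\|.
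\]
\end{lemma}

\begin{proof}
Set $\|w\|_z=\max(\|w\|,k^{-1}\|\nabla w\|)$. The imaginary part of $q_z(w)$ gives $\eta\|w\|^2\le|q_z(w)|$. The real part then gives $\|\nabla w\|^2\le|q_z(w)|+(k^2-1)\|w\|^2\le k^2|q_z(w)|/\eta$. Hence
\begin{equation}\label{eq:coer}
\eta\|w\|_z^2\le|q_z(w)|\qquad\text{for all }w\in H^1(\R^d).
\end{equation}

Let $u=R(z)h$ and $u_L=R_L(z)h$. We have $q_z(\rho v,u)=\langle v,\rho h\rangle$ and $\|\rho\nabla u\|\le\|\nabla(\rho u)\|+a\|\rho u\|\le2k\|\rho u\|_z$. The integral in \eqref{eq:comm} is therefore bounded by $3ak\|\rho u\|_z\|v\|_z$, and
\begin{equation}\label{eq:resid}
|q_z(v,\rho u)|\le\Big(\|\rho h\|+\frac\eta2\|\rho u\|_z\Big)\|v\|_z\qquad\text{for all }v\in H^1(\R^d).
\end{equation}
Taking $v=\rho u$ and using \eqref{eq:coer}, we get $\eta\|\rho u\|_z\le2\|\rho h\|$.

Next, $w=u_L-(1-\rho)u$ belongs to $H^1_0(\Omega_L)$. Thus $q_z(w,u_L)=\langle w,h\rangle=q_z(w,u)$, that is, $q_z(w)=q_z(w,\rho u)$. Taking $v=w$ in \eqref{eq:resid} and using \eqref{eq:coer} again, we get $\eta\|w\|_z\le2\|\rho h\|$. Since $u_L-u=w-\rho u$, the lemma follows.
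\end{proof}

The same function $\rho$ handles the ground state.

\begin{lemma}\label{lem:ground}
There are $\beta,L_0,C>0$ such that $e^{\beta|x|_\infty}f$ and $e^{\beta|x|_\infty}g$ are in $L^2(\R^d)$ and, for $L\ge L_0$,
\[
|E_{0,L}-E_0|+\|f_L-f\|+\|g_L-g\|\le Ce^{-\beta L}.
\]
\end{lemma}

\begin{proof}
Take $a=\sqrt\gamma/2$ and put $m=\|\rho\psi_0\|$. Since $q_{E_0}(\cdot,\psi_0)=0$, formula \eqref{eq:comm} with $u=\psi_0$ and $v=\rho\psi_0$ gives
\begin{equation}\label{eq:IMS}
q_{E_0}\big((1-\rho)\psi_0\big)=q_{E_0}(\rho\psi_0)=\int|\nabla\rho|^2\psi_0^2\le\frac\gamma4m^2.
\end{equation}
Fix $r$ such that $\|\psi_0\|_{L^2(\R^d\setminus\Omega_r)}\le\frac12$. We apply the gap inequality \eqref{eq:gap} to $\rho\psi_0$, and split the resulting integral into $\Omega_r$ and its complement:
\[
\frac{\sqrt3}2\,m\le\int\rho\psi_0^2\le e^{a(r-L)}+\frac m2.
\]
Hence $m\le3e^{a(r-L)}$ for all $L>0$. As $L\to\infty$, the function $e^{aL}\rho$ increases to $e^{a|x|_\infty}$, so $e^{a|x|_\infty}\psi_0\in L^2$. This proves the first claim with $\beta=a/2$.

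Choose $L_0>0$ so that $m\le\frac12$ for $L\ge L_0$. Then $(1-\rho)\psi_0$ is a trial function for $H_L$ of norm at least $\frac12$. Put $t=\langle\psi_0,\psi_{0,L}\rangle\in[0,1]$. By \eqref{eq:gap}, the variational principle and \eqref{eq:IMS},
\[
0\le\gamma(1-t^2)\le q_{E_0}(\psi_{0,L})=E_{0,L}-E_0\le\gamma m^2.
\]
This bounds $E_{0,L}-E_0$, and also gives $\|\psi_{0,L}-\psi_0\|^2=2(1-t)\le2m^2\lesssim e^{-4\beta L}$. Finally, $|\VP|\lesssim e^{\beta L}$ in $\Omega_L$, while $f_L=0$ outside. Therefore
\[
\|f_L-f\|\lesssim e^{\beta L}\|\psi_{0,L}-\psi_0\|+\|f\|_{L^2(\R^d\setminus\Omega_L)}\lesssim e^{-\beta L},
\]
and likewise for $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The norms $\|f_L\|$ and $\|g_L\|$ are bounded uniformly in $L>0$: for $L\ge L_0$ by Lemma~\ref{lem:ground}, and for $L\le L_0$ because $\VP$ and $\VO$ are bounded on $\Omega_{L_0}$. Hence $K$ and the $K_L$ are uniformly bounded, and the left side of \eqref{eq:main} is $O(1/\eta)$. This proves \eqref{eq:main} when $\eta L\le L_0$.

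Suppose that $\eta L>L_0$, so that $L>L_0$ and $1/\eta\lesssim L$. Let $z=E_0\pm(\omega+i\eta)$ and $z_L=E_{0,L}\pm(\omega+i\eta)$, with the same sign. Both $R_L(z)$ and $R_L(z_L)$ have norm at most $1/\eta$. By Lemma~\ref{lem:ground} and the resolvent identity,
\[
|\langle g_L,R_L(z_L)f_L\rangle-\langle g,R_L(z)f\rangle|\lesssim\eta^{-2}e^{-\beta L}\lesssim\eta^{-1}e^{-\beta L/2}.
\]
Since $k\lesssim\sqrt{1+|\omega|}$, we can fix $c\in(0,\beta/2]$, independent of $\omega,\eta,L$, such that Lemma~\ref{lem:res} applies with $a=\alpha\eta$. Then $a\le\beta/2$ and, by \eqref{eq:rho},
\[
|\langle g,R_L(z)f-R(z)f\rangle|\le4\eta^{-1}e^{-\alpha\eta L}\,\|g\|\,\|e^{\beta|x|_\infty}f\|.
\]
These two bounds, for both signs in \eqref{eq:Khat}, give \eqref{eq:main}.

By \eqref{eq:main}, $\int_0^\infty(K_L-K)\varphi\to0$ whenever $\varphi(\tau)=e^{i\omega\tau-\tau/2}$ with $\omega\in\R$. These functions span a dense subspace of $L^1(0,\infty)$, because a bounded function annihilating all of them vanishes, by injectivity of the Fourier transform on $L^1$. As the $K_L$ are uniformly bounded, the convergence extends to every $\varphi\in L^1$.
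\end{proof}

\section{Regularity of the response function}\label{sec:LAP}

We now prove Theorem~\ref{thm:LAP}. Like \cite{DL}, we rely on Kato's theorem \cite{Kato}, \cite[Theorem XIII.58]{RS}: \emph{if $V$ is real and bounded and $|x|V(x)\to0$ at infinity, then $-\Delta+V$ has no positive eigenvalue on $L^2(\R^d)$.} We first bound the resolvent up to the real axis, and then express its derivative through the resolvent itself.

Fix a compact interval $I\subset(0,\infty)$, and let $S=I+i(0,1]$. Constants may depend on $I$. With $\delta=\varepsilon/2$ and $e(u)=|u|^2+|\nabla u|^2$, define the spaces $X\subset Y$ by the norms
\[
\|u\|_X^2=\int\japx^{-1-\delta}e(u),\qquad\|u\|_Y^2=\int\japx^{-1-\varepsilon}e(u).
\]
The interior $H^2$ estimate, Rellich's theorem and the inequality $\delta<\varepsilon$ give the following compactness property:
\begin{equation}\label{eq:cpt}
\text{a set bounded in $X$, with Laplacians bounded in $L^2_{\rm loc}$, is relatively compact in $Y$.}
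\end{equation}

\begin{lemma}\label{lem:mor}
There are $C>0$ and $r_0\ge1$ such that, for all $r\ge r_0$, $z\in S$ and $u\in H^2(\R^d)$ with $h=(H-z)u$ satisfying $\japx h\in L^2$,
\[
\int\langle x/r\rangle^{-1-\delta}e(u)\le C\|u\|_Y^2+Cr\,\|\japx h\|\,\|u\|_X.
\]
\end{lemma}

\begin{proof}
Let $p(t)=t-t^{1-\delta}$. For $t=\japx$ and the matrix $P=xx^T/t^2$, which satisfies $0\le P\le1$, the Hessian of $p(\japx)$ is
\[
p''(t)P+t^{-1}p'(t)(1-P)\ge\delta(1-\delta)t^{-1-\delta}.
\]
For $r\ge1$, the functions $b=r^2p(\langle x/r\rangle)$ and $\mu=\langle x/r\rangle^{-1-\delta}$ therefore satisfy, uniformly in $r$,
\[
\nabla^2b\gtrsim\mu,\qquad|\nabla b|+|\Delta b|\lesssim\min(\japx,r),\qquad|\Delta^2b|+|\Delta\mu|\lesssim r^{-2}\mu.
\]
Let $Au=2\nabla b\cdot\nabla u+(\Delta b)u$. Integration by parts gives $\Re\langle Au,u\rangle=0$ and
\[
\Re\langle Au,-\Delta u\rangle=2\int\nabla\bar u\cdot(\nabla^2b)\nabla u-\frac12\int(\Delta^2b)|u|^2.
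\]
Substitute $-\Delta u=zu+h-Vu$, and put $J=\|\japx h\|\,\|u\|_X$, so that $\int|h|\,e(u)^{1/2}\le J$. The term $h$ contributes $O(rJ)$. The term $Vu$ contributes $O(\|u\|_Y^2)$, by Assumption~\ref{as:V}. By \eqref{eq:coer}, the term $zu$ contributes at most
\[
(\Im z)\|Au\|\|u\|\lesssim r(\Im z)\|u\|_{H^1}^2\lesssim r|q_z(u)|=r|\langle u,h\rangle|\le rJ.
\]
Hence
\[
\int\mu|\nabla u|^2\lesssim r^{-2}\int\mu|u|^2+\|u\|_Y^2+rJ.
\]
On the other hand, testing the equation against $\mu u$ gives
\[
(\Re z)\int\mu|u|^2=\int\mu|\nabla u|^2+\int\Big(\mu V-\frac12\Delta\mu\Big)|u|^2-\Re\langle\mu u,h\rangle.
\]
As $\Re z\ge\min I>0$, we obtain $\int\mu\,e(u)\lesssim r^{-2}\int\mu|u|^2+\|u\|_Y^2+rJ$. For large $r$, the first term on the right is absorbed by the left side.
\end{proof}

\begin{lemma}\label{lem:bdd}
If $\japx h\in L^2$, then $\{R(z)h:z\in S\}$ is bounded in $X$ and relatively compact in $Y$.
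\end{lemma}

\begin{proof}
By \eqref{eq:cpt} and the equation, it suffices to prove boundedness. Suppose that $N_n=\|R(z_n)h\|_X\to\infty$, and let $u_n=R(z_n)h/N_n$. By \eqref{eq:cpt} we may assume that $u_n\to u$ in $Y$ and $z_n\to z\in\overline S$. Then $(-\Delta+V-z)u=0$ in the sense of distributions.

Apply Lemma~\ref{lem:mor} to $u_n$ and let $n\to\infty$ with $r$ fixed; the last term tends to zero. Since $\langle x/r\rangle\le\japx$ and $\|u_n\|_X=1$, we find $1\le C\|u\|_Y^2$, so $u\ne0$. We also find
\[
\int\langle x/r\rangle^{-1-\delta}e(u)\le C\|u\|_Y^2\qquad\text{for every }r\ge r_0.
\]
Letting $r\to\infty$ gives $u\in H^1(\R^d)$, and then $u\in H^2(\R^d)$ by the equation. So $z$ is an eigenvalue of $H$. It is therefore real and lies in $I$, which contradicts Kato's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LAP}]
For $z\in S$, put $u=R(z)f$, $v=R(z)g$ and $F(z)=\langle g,R(z)f\rangle$. Since $g$ and $H$ are real, $F'(z)=\langle g,R(z)u\rangle=\int uv$. Let $D=x\cdot\nabla+\frac{d-2}2$. We claim that
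\begin{equation}\label{eq:dil}
2zF'(z)=\int(f-Vu)Dv+(g-Vv)Du.
\end{equation}
Indeed, for compactly supported $\phi,\psi\in H^2$, the pointwise identities
\[
\nabla\phi\cdot\nabla D\psi+\nabla\psi\cdot\nabla D\phi=\operatorname{div}\big(x\,(\nabla\phi\cdot\nabla\psi)\big),\qquad
\phi D\psi+\psi D\phi=\operatorname{div}(x\phi\psi)-2\phi\psi
\]
give $2z\int\phi\psi=\int(D\psi)(-\Delta-z)\phi+(D\phi)(-\Delta-z)\psi$. Take $\phi=\chi(x/n)u$ and $\psi=\chi(x/n)v$, where $\chi\in C_c^\infty$ equals $1$ near the origin. As $n\to\infty$,
\[
\japx(-\Delta-z)\phi\to\japx(f-Vu),\qquad\japx^{-1}D\phi\to\japx^{-1}Du\qquad\text{in }L^2,
\]
and similarly for $\psi$. This proves \eqref{eq:dil}.

We have $|Dv|\lesssim\japx e(v)^{1/2}$ and $\japx|V|\lesssim\japx^{-1-\varepsilon}$, and $\japx^2f,\japx^2g\in L^2$ by Lemma~\ref{lem:ground}. The right side of \eqref{eq:dil} is thus a continuous function of $(u,v)\in Y\times Y$, bounded on bounded sets. By Lemma~\ref{lem:bdd}, $F'$ is bounded on $S$, so $F$ extends to a Lipschitz function on $\overline S$.

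The same reasoning applies with any real $\varphi\in C_c^\infty$ in place of $g$. Hence $\int\varphi u$ has a limit as $z$ tends to a point $\lambda\in I$. The functions $u=R(z)f$ form a relatively compact subset of $Y$, so they converge in $Y$ as $z\to\lambda$, and so do the functions $v$. By \eqref{eq:dil}, $F'$ extends continuously to $\overline S$, and therefore $F(\cdot+i0)$ is of class $C^1$ on $I$.

Now let $\omega>-E_0$, and choose $I$ with $E_0+\omega$ in its interior. The first term of \eqref{eq:Khat} is $-F(E_0+\zeta)$. The second is holomorphic for $\Re\zeta>0$, where $E_0-\zeta$ lies to the left of the spectrum. So $\widehat K(\cdot+i\eta)$ converges to a $C^1$ function, uniformly near $\omega$ and with error $O(\eta)$. This function must coincide with the distribution $\widehat K$. The case $\omega<E_0$ follows from the symmetry $\widehat K(-\bar\zeta)=\overline{\widehat K(\zeta)}$.
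\end{proof}

\end{document}
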